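# Testing Partition Properties with Prescribed Sizes in Dense Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Many graph properties ask for a partition into parts of prescribed sizes, with some pairs of parts completely joined and others completely disconnected. Examples are having a bisection of width zero, being equitably colorable, and containing several disjoint large cliques. These properties have been known to be testable since the work of Goldreich, Goldwasser and Ron [JACM'98], but their query complexity has remained open. We show that every such property with $k$ parts can be tested with $\widetilde O(k/\varepsilon^2)$ non-adaptive queries, even tolerantly at any constant ratio. The exponent of $\varepsilon$ is optimal for this class, including for adaptive testers.

The tester comes from an estimator for dense constraint satisfaction problems of any fixed arity $r$ under arbitrary size constraints. The same estimator tests whether an $r$-uniform hypergraph has an independent set of size $\rho n$ from $\widetilde O(\rho^{2r-1}/\varepsilon^2)$ sampled vertices. This matches the lower bound of Langberg [RANDOM'04] and settles the dependence on $\rho$, which Grigorescu, Nasa and Seth (2026) left open.

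## 1 Introduction

A property tester reads a few entries of a large input and must tell objects that have a property from objects that are far from it. In the dense graph model [GGR98], the entries are those of the adjacency matrix. An $n$-vertex graph is *$\varepsilon$-far* from a property if at least $\varepsilon n^2$ vertex pairs must be edited to obtain the property, and *$\varepsilon$-close* if that many edits suffice. For $r$-uniform hypergraphs, $n^r$ replaces $n^2$. A *tolerant* tester separates close inputs from far ones.

We study *sized 0–1 partition properties*. Such a property is given by a symmetric matrix $M\in\{0,1,*\}^{k\times k}$ and an arbitrary set of allowed size vectors. A graph has the property if its vertices can be split into $k$ parts, with an allowed size vector, so that all pairs between parts $a$ and $b$ are edges when $M_{ab}=1$ and non-edges when $M_{ab}=0$.

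If the sizes are unrestricted and $k$ is fixed, a random induced subgraph on $\widetilde O(1/\varepsilon)$ vertices suffices for testing [Soh12, BS24]. This costs $\widetilde O(1/\varepsilon^2)$ queries. If the sizes are prescribed, $\Omega(1/\varepsilon^2)$ vertices can be needed just to measure a part, and reading the subgraph they induce costs $\Omega(1/\varepsilon^4)$ queries. We show that these extra queries are unnecessary.

We state the result for a more general quantity.

**Definition 1.1 (Partition distance).** Fix $r\ge2$. An *instance* $A$ with $k$ labels, on a set $V$ of $n$ vertices, has a cost table $A_e:[k]^e\to[0,1]$ for every $r$-subset $e$ of $V$. One query reveals one table.

Let $\rho\in(0,1]$, with $\rho n$ an integer. A *labeling* is a map $f:U\to[k]$ on a set $U\subseteq V$ of exactly $\rho n$ vertices. Its *profile* is the probability vector $(|f^{-1}(a)|/(\rho n))_{a\in[k]}$. For a nonempty set $K$ of such profiles, define
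$$d_K(A):=\min_{f\text{ with profile in }K}\ \sum_{e\subseteq U}A_e(f|_e).$$

For a sized 0–1 partition property, take $r=2$ and $\rho=1$, and let $A_e$ indicate whether the pair $e$ violates $M$. One adjacency query determines $A_e$, and $d_K(A)$ is exactly the number of edits needed.

**Theorem 1.2 (Main result).** *For every $r\ge2$ there is a constant $C$ such that the following holds. Let $\gamma,\varepsilon\in(0,1)$ and $n\ge Ck\rho^{2r-1}/\varepsilon^2$. There is a non-adaptive algorithm that, given $K$ and query access to $A$, outputs a number $\widehat d$ with*
$$|\widehat d-d_K(A)|\le\gamma\, d_K(A)+\varepsilon n^r$$
*with probability at least $9/10$. It uses at most*
$$C\Big(k+\frac1{\gamma^2}\Big)\frac{\rho^r}{\varepsilon^2}\log^8\frac{2k}{\varepsilon}\ \text{ queries}\qquad\text{and}\qquad C\,\frac{k\rho^{2r-1}}{\varepsilon^2}\log^5\frac{2k}{\varepsilon}\ \text{ sampled vertices}.$$

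Running the algorithm with parameters $\gamma/10$ and $\gamma\varepsilon/10$, and comparing $\widehat d$ with $(1+\gamma/2)\varepsilon n^r$, gives two corollaries for $\gamma\in(0,1]$.

**Corollary 1.3.** *For every sized 0–1 partition property with $k$ parts and all $n=\Omega(k/(\gamma\varepsilon)^2)$, graphs that are $\varepsilon$-close can be distinguished from graphs that are $(1+\gamma)\varepsilon$-far with $\widetilde O\big((k+\gamma^{-2})/(\gamma\varepsilon)^2\big)$ non-adaptive queries. In particular, the property is $\varepsilon$-testable with $\widetilde O(k/\varepsilon^2)$ queries.*

**Corollary 1.4.** *Fix $r$. A random induced subhypergraph on $\widetilde O\big(\rho^{2r-1}/(\gamma\varepsilon)^2\big)$ vertices suffices to decide whether an $r$-uniform hypergraph is $\varepsilon$-close to, or $(1+\gamma)\varepsilon$-far from, having an independent set of size $\rho n$.*

For Corollary 1.4, take $k=1$ and let $A_e$ indicate the hyperedges. Our sampling procedure is invariant under permutations of $V$, so it can be run inside a uniformly random vertex set of the stated size. If $n$ is too small for Theorem 1.2, the whole hypergraph fits in the sample.

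### 1.1 Our result in the context of literature

Goldreich, Goldwasser and Ron [GGR98] tested general partition properties with $(1/\varepsilon)^{O(k)}$ queries. Shapira and Stagni [SS24] improved this to $\mathrm{poly}(k/\varepsilon)$, and Fiat and Ron [FR21] gave tolerant testers of polynomial complexity. These polynomials have large degree. For 0–1 properties *without* size constraints, a class studied by Nakar and Ron [NR18], Blais and Seth [BS24] showed that $\widetilde O(k/\varepsilon)$ vertices suffice. They point out in [BS23] that this class omits properties such as containing one or several large cliques.

The best understood property with a size constraint is having a clique, or equivalently an independent set, of size $\rho n$. Its sample complexity is $\widetilde\Theta(\rho^3/\varepsilon^2)$ [FLS04, BS23], and Blais and Seth [BS24] tested it with $\widetilde O(\rho^5/\varepsilon^{7/2})$ queries. Seth [Set25] gave a tolerant tester when the two distances differ by a factor of order $\log^4(1/\varepsilon)$. Corollary 1.3 gives exponent $2$ in place of $7/2$, for the entire class and at every constant ratio.

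For independent sets in $r$-uniform hypergraphs with $r$ fixed, Langberg [Lan04] proved that $\widetilde\Omega(\rho^{2r-1}/\varepsilon^2)$ vertices are necessary and $\widetilde O(\rho^{2r}/\varepsilon^3)$ suffice. Grigorescu, Nasa and Seth [GNS26] improved the upper bound to $\widetilde O(\rho^{2r-3}/\varepsilon^2)$. They left the optimal dependence on $\rho$ open and showed that their container analysis cannot reach it. Corollary 1.4 closes this gap.

Additive estimation has also advanced recently. Bei and Wu [BW26] showed that $O(\varepsilon^{-2})$ vertices suffice to estimate the value of a dense Max-CSP, improving on [AFKK03]; see also [BK26, He26]. This route cannot give Corollary 1.3, because estimating the distance to bipartiteness within $\varepsilon n^2$ needs $\Omega(\varepsilon^{-4})$ non-adaptive queries [BW26, He26].

Known lower bounds show that the exponents in Theorem 1.2 are best possible in the following senses.

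- The bound of [FLS04] implies that testing for a clique of size $n/2$ needs $\widetilde\Omega(\varepsilon^{-2})$ queries, even adaptively.
- The vertex bound is tight in $\rho$ and $\varepsilon$, up to logarithms, by [Lan04].
- Setting $\gamma=\varepsilon$ gives additive estimation. So the exponent of $\gamma$ cannot be lowered for non-adaptive algorithms.

### 1.2 Other related works

Our starting point is the tolerant bipartiteness tester of Ghosh, Mishra, Raychaudhury and Sen [GMRS22]. It tries all labelings of a small random core, an idea that goes back to [AKK99, GGR98]. Each labeling is evaluated on a separate, larger sample, which is queried against the core. Vertices whose neighborhoods give a clear signal are called heavy and are decided by the core, and the remaining vertices are shown to cost little. We apply this scheme at every core size simultaneously. The clique tester of [BS24] also queries a core against a larger sample.

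Several other ingredients come from earlier work.

- Lemma 4.7 is the comparison principle of Bei and Wu [BW26], with an added weight.
- Estimating the terms of a telescoping sum from samples of different sizes is the multilevel Monte Carlo method [Gil08].
- Shortening a convex combination by sampling is Maurey's method [Pis81].
- The proof of Lemma 4.8 combines the margin argument of [SFBL98] with minimax, as used for the dense model theorem [RTTV08].

### 1.3 Organization

Section 2 outlines the proof. Section 3 gives the algorithm and counts its queries, and Section 4 proves that it is correct. Section 5 lists open questions. The appendices contain three elementary claims, a reduction to instances of polynomial size, and the concentration bounds we use.

### 1.4 Notations

Hidden constants depend only on $r$, and $\widetilde O(\cdot)$ hides powers of $\log(2k/(\gamma\varepsilon))$.

Elements of $\Omega:=V\times[k]$ are called *points*, and elements of $\Omega^{r-1}$ are called *columns*. We view $A$ as a symmetric function $\Omega^r\to[0,1]$ that vanishes when a vertex is repeated. For a distribution $\xi$ on $\Omega$ and a function $g$ on $\Omega$, write
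$$\xi(v):=\sum_a\xi(v,a),\qquad \langle\xi,g\rangle:=\mathbb E_{\omega\sim\xi}\,g(\omega),\qquad Q(\xi):=\mathbb E_{\omega_1,\dots,\omega_r\sim\xi}\,A(\omega_1,\dots,\omega_r),$$
where the $\omega_i$ are independent.

Let $X_\sigma$ be the set of distributions $\xi$ with label marginal $\sigma$ and with $\xi(v)\le1/(\rho n)$ for all $v$. These are the *fractional labelings* with profile $\sigma$. Put
$$\mathrm{opt}:=\min_{\sigma\in K}\min_{\xi\in X_\sigma}Q(\xi),\qquad \mathrm{LP}_\sigma(g):=\min_{\xi\in X_\sigma}\langle\xi,g\rangle .$$

A *field* is a function $h(\omega)=\mathbb E_{c\sim\zeta}A(\omega,c)$, where $\zeta$ is a distribution on columns. For $\lambda,u\in\mathbb R^k$, let $\psi_\lambda(u):=\max\{0,\max_a(\lambda_a-u_a)\}$. We call $\lambda$ a *price vector*.

## 2 Overview of the proof of Theorem 1.2

The technical statement concerns the fractional optimum.

**Theorem 2.1.** *Let $0<\eta\le\gamma\le1/(20r)$ and $L:=\ln(2k/(\rho\eta))$. With probability at least $9/10$, the non-adaptive algorithm Part-Dist outputs a number within $O(\gamma\cdot\mathrm{opt}+\eta)$ of $\mathrm{opt}$. It makes $O\big((k+\gamma^{-2})L^8/(\rho^r\eta^2)\big)$ queries on $O\big(kL^5/(\rho\eta^2)\big)$ vertices.*

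Theorem 1.2 follows from this. If $\varepsilon\ge\rho^r/r!$, output $0$. Otherwise, for a small constant $c>0$, run Part-Dist with
$$\eta':=c\,r!\,\varepsilon/\rho^r,\qquad \gamma':=\max\{c\gamma,\eta'\},$$
and multiply its output by $(\rho n)^r/r!$. Since $\mathrm{opt}\le1$, we have $\gamma'\mathrm{opt}\le c\gamma\,\mathrm{opt}+\eta'$. By Claim A.1 and the assumption on $n$, the quantity $r!\,d_K(A)/(\rho n)^r$ lies in $[\mathrm{opt},\mathrm{opt}+\eta']$.

### 2.1 Brief description of the algorithm

For this outline, treat $k$, $\rho$ and $\gamma$ as constants and ignore logarithms.

A labeled core of size $t$ estimates the cost of giving label $a$ to vertex $v$. The estimate has small relative error once it is well above $1/t$. We then call the point $(v,a)$ *heavy* and freeze its estimate. The other points go on to a larger core, which changes their estimates by $O(1/t)$. Repeating this up to $t=1/\eta$ produces a cost function $g$ on $\Omega$, which we call a *chain*.

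We estimate $\mathrm{LP}_\sigma(g)$ for all chains at once. By duality, this amounts to averaging $\psi_\lambda(g(v,\cdot))$ over the vertices, and we split that average into one correction for each core. The correction for the core of size $t$ has magnitude $O(1/t)$ and depends on about $t$ bits. So $1/(t\eta^2)$ random vertices estimate it within $\eta$, for all choices of these bits. Each such vertex costs $t$ queries, and hence every level costs $1/\eta^2$ queries.

Finally, the algorithm tries all *proposals* $\pi$, which are labeled subsets of a sample of $1/\eta$ vertices. A proposal passes for $\sigma$ if $\langle\pi,g\rangle$ is not much smaller than $\mathrm{LP}_\sigma(g)$ for any chain $g$. The output is the least estimated cost of a passing proposal.

### 2.2 Completeness

Let $\pi$ be a sample from an optimal $\xi^*$. Then $Q(\pi)$ is about $\mathrm{opt}$. A union bound at each level shows that $\langle\pi,g\rangle$ is almost as large as $\langle\xi^*,g\rangle\ge\mathrm{LP}_\sigma(g)$ for every chain. Hence $\pi$ passes.

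### 2.3 Soundness

A proposal is too small to determine the part sizes accurately, so we do not extend it directly. Instead, suppose that $\pi$ is much cheaper than every fractional labeling with profile $\sigma$. The comparison lemma then gives a field $h$ for which $\langle\pi,h\rangle$ is much smaller than $\mathrm{LP}_\sigma(h)$.

This field depends on $\pi$, and so on all the samples. The key step is the core lemma: the random cores approximate *all* relevant fields simultaneously. Some chain is therefore close to $h$, and $\pi$ fails the check for that chain.

## 3 Algorithm for Estimating the Partition Distance (Proof of Theorem 2.1)

Choose constants $C_0,C_1,C_2,C_3$, each sufficiently large in terms of $r$ and the preceding ones. Let $J$ be the least integer with $4^{-J}\le\gamma\eta$. For $0\le j\le J$, set
$$b_j:=40\cdot2^{-j}\min\{1,2^{-j}/\gamma\},\qquad \delta_j:=\frac{\eta}{12(J+1)b_j},$$
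$$T_j:=\lceil C_1L4^j\rceil,\qquad t_j:=\lceil C_2L^34^j\rceil,\qquad m_j:=\Big\lceil\frac{C_2(L^24^j+kL)}{\rho\,\delta_j^2}\Big\rceil .$$
Also set $s:=\lceil C_2L^4/(\gamma\eta)\rceil$. Note that $J=O(L)$ and $b_j\ge10\eta$, so $\delta_j\le1/2$.

**Definition 3.1 (Chain and heavy point).** A *level-$j$ guess* is a list of $T_j$ columns $c_1,\dots,c_{T_j}$. We identify it with the function $p_j(\omega):=\frac1{T_j}\sum_iA(\omega,c_i)$. A *chain* is a sequence of guesses $(p_0,\dots,p_J)$.

A chain defines functions $y_j$ on $\Omega$, starting from $y_{-1}:=0$. A point $\omega$ is *heavy at level $j$* if $y_{j-1}(\omega)>2^{-j}/\gamma$. In that case $y_j(\omega):=y_{j-1}(\omega)$. Otherwise,
$$y_j(\omega):=\operatorname{median}\Big\{y_{j-1}(\omega),\ \ \sqrt{p_j(\omega)}-2^{-j},\ \ y_{j-1}(\omega)+4\cdot2^{-j}\Big\}.$$
Put $g_j:=y_j^2$ and $g:=g_J$. We also use $g$ as the name of the chain.

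For a chain and a price vector $\lambda$, define
$$u_j:=g_j+\sum_{i=j+1}^Jb_i\quad(-1\le j\le J),\qquad D_j^\lambda(v):=\psi_\lambda(u_j(v,\cdot))-\psi_\lambda(u_{j-1}(v,\cdot))\quad(0\le j\le J).$$
Both $g_j$ and $D_j^\lambda$ depend on the chain only through $p_0,\dots,p_j$. Let $\Lambda$ be the set of vectors in $[0,1]^k$ whose coordinates are multiples of $\eta/2$.

### Formal description of algorithm Part-Dist

**Step-1 (Sampling).**

(i) Let $N:=\lceil C_0k^2/(\rho\eta)^5\rceil$. If $n>N$, replace $V$ by a uniformly random subset of size $N$. Only the vertices drawn below need to be generated.

(ii) Draw a sequence $S$ of $\lceil2s/\rho\rceil$ independent uniform vertices. Let $\nu$ be the distribution that returns a uniform vertex of $V$ with probability $1/2$, and a uniform entry of $S$ otherwise.

(iii) A *box* consists of $r-1$ lists, each of $\lceil6/\rho\rceil$ independent samples from $\nu$. A *tuple* of the box takes one vertex from each list. For each $j$, draw a *core* $\mathcal C_j$ of $t_j$ independent boxes. The *columns of $\mathcal C_j$* are its tuples with all possible labels. A chain is *available* if each $p_j$ uses only columns of $\mathcal C_j$.

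(iv) For each $j$, draw a sequence $Z_j$ of $m_j$ independent uniform vertices. Also draw a sequence $Y$ of $\lceil C_3Ls/(\rho^r\gamma\eta)\rceil$ independent uniform $r$-tuples of positions in $S$.

(v) Query the following sets, skipping any with a repeated vertex:

- each vertex of $Z_j$ together with each tuple of $\mathcal C_0,\dots,\mathcal C_j$;
- each vertex of $S$ together with each tuple of every core;
- the vertices at the positions given by each tuple of $Y$.

**Step-2 (Computation).**

(i) For each available chain $g$ and each $\sigma\in K$, compute
$$\widehat{\mathrm{LP}}_\sigma(g):=\max_{\lambda\in\Lambda}\Big\{\lambda\cdot\sigma-\sum_{j=0}^J\frac{\widehat\mu_j^\lambda}{1-\delta_j}\Big\},\qquad\text{where}\quad \widehat\mu_j^\lambda:=\frac1{\rho\,m_j}\sum_{v\in Z_j}D_j^\lambda(v).$$

(ii) A *proposal* chooses $s$ positions of $S$ and a label for each. We identify it with the empirical distribution $\pi$ of the resulting $s$ points. Give a tuple of $Y$ the value $0$ unless all its positions are chosen. If they all are, give it $(|S|/s)^r$ times the value of $A$ on the corresponding points. Let $\widehat Q(\pi)$ be the average value over $Y$.

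(iii) A proposal $\pi$ *passes* if there is a $\sigma\in K$ such that
$$\widehat{\mathrm{LP}}_\sigma(g)\le(1+\gamma)\langle\pi,g\rangle+2\eta\qquad\text{for every available chain }g.\tag{1}$$
Output the least $\widehat Q(\pi)$ over passing proposals. If none passes, output $1$.

The analysis has five parts. Completeness and soundness are proved in Section 4, and the other three follow from the description.

**Query complexity.** We have $b_j^24^j=O(1)$ and $b_j^216^j=O(\gamma^{-2})$. Also, each box has $O(\rho^{1-r})$ tuples. The queries involving $Z_j$ therefore number
$$O(m_jt_j\rho^{1-r})=O\Big(\frac{L^5\,b_j^24^j\,(L^24^j+kL)}{\rho^r\eta^2}\Big)=O\Big(\frac{(k+\gamma^{-2})L^7}{\rho^r\eta^2}\Big),$$
and there are $O(L)$ levels. The remaining queries number $O(|S|t_J\rho^{1-r}+|Y|)=O(L^7/(\rho^r\gamma^2\eta^2))$.

**Sample complexity.** We have $\sum_jm_j=O(kL^5/(\rho\eta^2))$. The sample $S$ and the cores contain $O(L^4/(\rho\gamma\eta))$ vertices, and $\gamma\ge\eta$.

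**Time complexity.** Enumerating profiles, price vectors, chains and proposals takes $|K|\cdot\exp(O(kL+L^5/(\gamma\eta)))$ arithmetic operations.

## 4 Proof of Correctness of Part-Dist

By Lemma B.1, Step-1(i) changes $\mathrm{opt}$ by at most $\eta$, except with probability $0.01$. From now on, all notation refers to the instance after that step. In particular, $\ln|\Omega|=O(L)$. Counting all chains, whether available or not,
$$\text{the number of prefixes }(p_0,\dots,p_j)\text{ is at most }\exp(O(L^24^j)).\tag{2}$$
The constant in (2) does not depend on $C_2$ or $C_3$.

We begin with three statements that are used in both directions.

**Lemma 4.1 (Heavy point lemma).**

*(i) Every chain satisfies $0\le g\le1$ and, for each $j$,*
$$0\le g_j-g_{j-1}\le b_j,\qquad (g_j-g_{j-1})^2\le64\cdot4^{-j}g_j .$$

*(ii) Suppose that $h:\Omega\to[0,1]$ and $|\sqrt{p_j}-\sqrt h|\le2^{-j}$ at every point, for every $j$. Then $(1-8\gamma)h-\eta\le g\le h$.*

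*Proof.* Fix a point.

(i) By induction, $0\le y_{j-1}\le y_j\le1$. Also $y_j-y_{j-1}\le4\cdot2^{-j}$, so $g_j-g_{j-1}\le8\cdot2^{-j}y_j$. Squaring gives the second inequality. If the increment is nonzero, the point is not heavy at level $j$, and so $y_j\le\min\{1,5\cdot2^{-j}/\gamma\}$. This gives the bound $b_j$.

(ii) The value $\sqrt{p_j}-2^{-j}$ lies in $[\sqrt h-2\cdot2^{-j},\sqrt h]$. Hence $y_j\le\sqrt h$ for all $j$. A point that is heavy at one level is heavy at all later levels, and no point is heavy at level $0$.

We claim that $\sqrt h-y_j\le2\cdot2^{-j}$ as long as the point is not heavy. By induction, or trivially for $j=0$, we have $\sqrt h\le y_{j-1}+4\cdot2^{-j}$. So the median equals $\max\{y_{j-1},\sqrt{p_j}-2^{-j}\}$, which proves the claim.

Now use $h-g\le2\sqrt h\,(\sqrt h-y_J)$. If the point first becomes heavy at level $j$, then
$$\sqrt h-y_J\le4\cdot2^{-j}\le4\gamma y_{j-1}\le4\gamma\sqrt h,$$
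so $h-g\le8\gamma h$. If it never becomes heavy, then
$$h-g\le4\cdot2^{-J}\sqrt h\le8\gamma h+\frac{4^{-J}}{2\gamma}\le8\gamma h+\eta.\qquad\square$$

**Lemma 4.2 (Price lemma).** *With probability at least $0.99$, we have $|\widehat{\mathrm{LP}}_\sigma(g)-\mathrm{LP}_\sigma(g)|\le\eta$ for every available chain $g$ and every $\sigma\in K$.*

*Proof.* By Lemma 4.1(i), $0\le u_{j-1}-u_j\le b_j$. The function $\psi_\lambda$ is non-increasing and $1$-Lipschitz in the maximum norm, so $0\le D_j^\lambda\le b_j$. For $\lambda\in[0,1]^k$ we have $\psi_\lambda(u_{-1}(v,\cdot))=0$, because $u_{-1}\ge b_0\ge1$. Hence
$$\sum_jD_j^\lambda(v)=\psi_\lambda(g(v,\cdot)).\tag{3}$$

Let $\mu_j^\lambda:=\rho^{-1}\mathbb E_vD_j^\lambda(v)$, where $v$ is uniform. For a fixed prefix and a fixed $\lambda$, Lemma C.2 gives
$$|\widehat\mu_j^\lambda-\mu_j^\lambda|\le\delta_j(\mu_j^\lambda+b_j)\tag{4}$$
except with probability $2\exp(-\rho m_j\delta_j^2/3)$. We have $\ln|\Lambda|=O(kL)$. By (2) and the choice of $m_j$, with probability at least $0.99$ the bound (4) holds for all $j$, all prefixes and all $\lambda\in\Lambda$. Assume this.

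From (4), $\widehat\mu_j^\lambda/(1-\delta_j)\ge\mu_j^\lambda-2\delta_jb_j$. Together with (3) and Claim A.2, this gives
$$\widehat{\mathrm{LP}}_\sigma(g)\le\mathrm{LP}_\sigma(g)+2\sum_j\delta_jb_j\le\mathrm{LP}_\sigma(g)+\eta .$$

For the other direction, take the optimal price vector of Claim A.2 and round it down to $\lambda\in\Lambda$. The dual objective drops by at most $\eta/2$, and $\psi_\lambda(g(v,\cdot))$ is still positive on at most a $\rho$ fraction of the vertices. By (3), each $D_j^\lambda$ vanishes on all other vertices, so $\mu_j^\lambda\le b_j$. Then (4) gives $\widehat\mu_j^\lambda/(1-\delta_j)\le\mu_j^\lambda+6\delta_jb_j$. Since $6\sum_j\delta_jb_j=\eta/2$, we get $\widehat{\mathrm{LP}}_\sigma(g)\ge\mathrm{LP}_\sigma(g)-\eta$. $\square$

**Observation 4.3.** *With probability at least $0.99$, every proposal satisfies $|\widehat Q(\pi)-Q(\pi)|\le\gamma Q(\pi)+\eta$.*

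*Proof.* Fix $S$ and a proposal. Then $\widehat Q(\pi)$ is an average of $|Y|$ independent variables in $[0,(3/\rho)^r]$ with mean $Q(\pi)$. Apply Lemma C.2 and a union bound over the at most $(k|S|)^s=\exp(O(Ls))$ proposals. $\square$

### 4.1 Proof of Completeness

**Theorem 4.4.** *With probability at least $0.95$, the output is at most $(1+\gamma)^2\mathrm{opt}+3\eta$.*

Fix $\sigma^*\in K$ and $\xi^*\in X_{\sigma^*}$ with $Q(\xi^*)=\mathrm{opt}$. The proof uses the following lemma.

**Lemma 4.5 (Honest proposal lemma).** *With probability at least $0.97$, there is a proposal $\pi$ such that*

*(i) $Q(\pi)\le(1+\gamma)\mathrm{opt}+\eta$, and*

*(ii) $\langle\xi^*,g\rangle\le(1+\gamma)\langle\pi,g\rangle+\eta$ for every chain $g$.*

*Proof of Theorem 4.4.* Assume the conclusions of Lemma 4.2, Observation 4.3 and Lemma 4.5. For every available chain,
$$\widehat{\mathrm{LP}}_{\sigma^*}(g)\le\mathrm{LP}_{\sigma^*}(g)+\eta\le\langle\xi^*,g\rangle+\eta\le(1+\gamma)\langle\pi,g\rangle+2\eta .$$
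So $\pi$ passes. The output is at most $\widehat Q(\pi)\le(1+\gamma)Q(\pi)+\eta\le(1+\gamma)^2\mathrm{opt}+3\eta$. $\square$

#### Proof of the honest proposal lemma (Lemma 4.5)

Independently mark each position of $S$ with probability $\rho n\,\xi^*(v)\le1$, where $v$ is the vertex at that position. Give a marked position the label $a$ with probability $\xi^*(v,a)/\xi^*(v)$.

Each position is marked with overall probability $\rho$. So at least $s$ positions are marked, except with probability $0.01$. Condition on the set of marked positions and let $\pi$ consist of the first $s$ of them. Its points are independent samples from $\xi^*$.

(i) Let $W$ be the average of $A$ over all $r$-subsets of these $s$ samples. Tuples with a repeated index contribute zero to $Q(\pi)$, so $Q(\pi)\le W$. Also $\mathbb EW=\mathrm{opt}$.

Disjoint subsets give independent terms. At most an $r^2/s$ fraction of the pairs of subsets intersect, and each such pair has covariance at most $\mathrm{opt}$. Hence $\operatorname{Var}W\le r^2\mathrm{opt}/s$. By Chebyshev's inequality, except with probability $0.01$,
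$$W\le\mathrm{opt}+10r\sqrt{\mathrm{opt}/s}\le(1+\gamma)\mathrm{opt}+\frac{25r^2}{\gamma s}\le(1+\gamma)\mathrm{opt}+\eta .$$

(ii) By Lemma 4.1(i), the increment $g_j-g_{j-1}$ lies in $[0,40\cdot4^{-j}/\gamma]$. Its second moment under $\xi^*$ is at most $64\cdot4^{-j}\langle\xi^*,g_j\rangle$. Apply Lemma C.1 with $D$ a large multiple of $L^24^j$, and take a union bound using (2). Except with probability $0.01$, every chain and every $j$ satisfy
$$\langle\xi^*,g_j-g_{j-1}\rangle-\langle\pi,g_j-g_{j-1}\rangle\le O\Big(L\sqrt{\langle\xi^*,g_j\rangle/s}+\frac{L^2}{\gamma s}\Big).$$

Write $G:=\langle\xi^*,g\rangle$. Summing over the $O(L)$ levels and using $g_j\le g$,
$$G-\langle\pi,g\rangle\le O\Big(L^2\sqrt{G/s}+\frac{L^3}{\gamma s}\Big)\le\frac\gamma2G+O\Big(\frac{L^4}{\gamma s}\Big)\le\frac\gamma2G+\frac\eta2 .$$
Rearranging proves (ii). $\square$

### 4.2 Proof of Soundness

**Theorem 4.6.** *With probability at least $0.97$, the output is at least $(1-O(\gamma))\mathrm{opt}-O(\eta)$.*

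We use two lemmas. The first is deterministic and, for $\kappa=1$, is a form of the comparison principle of [BW26].

**Lemma 4.7 (Comparison lemma).** *Let $X$ be a nonempty compact convex set of distributions on $\Omega$. Let $\pi$ be any distribution on $\Omega$, let $\kappa\ge1$, and put $w:=\sum_{i=1}^r\kappa^{r-i}$. Then there are $\xi\in X$ and a field $h$ such that*
$$\langle\xi,h\rangle=\min_{\xi'\in X}\langle\xi',h\rangle\qquad\text{and}\qquad Q(\xi)-\kappa^rQ(\pi)=w\big(\langle\xi,h\rangle-\kappa\langle\pi,h\rangle\big).$$
*The column distribution of $h$ is a convex combination of the products $\xi^{\otimes(i-1)}\otimes\pi^{\otimes(r-i)}$, for $1\le i\le r$.*

Call a distribution $\xi$ on $\Omega$ *spread* if $\xi(v)\le6\nu(v)/\rho$ for all $v$. Call a field *spread* if it has a column distribution that is a convex combination of products of $r-1$ spread distributions.

Every member of $X_\sigma$ is spread, because $\nu(v)\ge1/(2n)$. Every proposal is spread too, because $|S|\le3s/\rho$.

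**Lemma 4.8 (Core lemma).** *Fix $S$. With probability at least $0.99$ over the cores, the following holds. For every spread field $h$ and every $j$, there is a level-$j$ guess $p_j$, using only columns of $\mathcal C_j$, with $|\sqrt{p_j}-\sqrt h|\le2^{-j}$ at every point.*

*Proof of Theorem 4.6.* Assume the conclusions of Lemma 4.2, Observation 4.3 and Lemma 4.8. If no proposal passes, the output is $1\ge\mathrm{opt}$.

Otherwise, let $\pi$ be any proposal that satisfies (1) for some $\sigma\in K$. Apply Lemma 4.7 with $X=X_\sigma$ and $\kappa=(1+\gamma)/(1-8\gamma)$. The resulting field $h$ is spread. By Lemmas 4.8 and 4.1(ii), some available chain satisfies $(1-8\gamma)h-\eta\le g\le h$. Therefore
$$\begin{aligned}(1-8\gamma)\langle\xi,h\rangle-\eta&=(1-8\gamma)\mathrm{LP}_\sigma(h)-\eta\\&\le\mathrm{LP}_\sigma(g)\\&\le\widehat{\mathrm{LP}}_\sigma(g)+\eta\\&\le(1+\gamma)\langle\pi,h\rangle+3\eta .\end{aligned}$$
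This says that $\langle\xi,h\rangle-\kappa\langle\pi,h\rangle\le4\eta/(1-8\gamma)$.

Since $\gamma\le1/(20r)$, we have $\kappa^r=1+O(\gamma)$ and $w=O(1)$. Lemma 4.7 and Observation 4.3 now give
$$\mathrm{opt}\le Q(\xi)\le\kappa^rQ(\pi)+O(\eta)\le(1+O(\gamma))\widehat Q(\pi)+O(\eta).\qquad\square$$

Theorem 4.4, Theorem 4.6 and Lemma B.1 fail with total probability at most $0.09$. This proves Theorem 2.1, once we prove the two lemmas above.

#### Proof of the comparison lemma (Lemma 4.7)

For $0\le i\le r$, let $Q_i(\xi)$ be the expectation of $A$ under $\xi^{\otimes i}\otimes\pi^{\otimes(r-i)}$. Let $\xi$ minimize the polynomial
$$\Phi(\xi):=\sum_{i=1}^r\frac{\kappa^{r-i}}{i}\,Q_i(\xi)$$
over $X$. Let $h$ be the field with column distribution $w^{-1}\sum_{i=1}^r\kappa^{r-i}\,\xi^{\otimes(i-1)}\otimes\pi^{\otimes(r-i)}$.

Since $A$ is symmetric, the gradient of $\Phi$ at $\xi$ is $wh$. As $X$ is convex, first-order optimality gives $\langle\xi',h\rangle\ge\langle\xi,h\rangle$ for all $\xi'\in X$. Moreover,
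$$w\langle\xi,h\rangle=\sum_{i=1}^r\kappa^{r-i}Q_i(\xi),\qquad w\kappa\langle\pi,h\rangle=\sum_{i=0}^{r-1}\kappa^{r-i}Q_i(\xi).$$
The difference is $Q_r(\xi)-\kappa^rQ_0(\xi)=Q(\xi)-\kappa^rQ(\pi)$. $\square$

#### Proof of the core lemma (Lemma 4.8)

For a set $B$ of columns, let $\|B\|$ be the largest probability given to $B$ by a product of $r-1$ spread distributions.

**Claim 4.9.** *A random box contains a column of $B$ with probability at least $2^{1-r}\|B\|$.*

*Proof.* Let $\xi_1\otimes\dots\otimes\xi_{r-1}$ attain $\|B\|$. In the $i$-th list, accept each entry $v$ independently with probability $\rho\,\xi_i(v)/(6\nu(v))\le1$. An entry is accepted with overall probability $\rho/6$, so the list has an accepted entry with probability at least $1-1/e>1/2$.

Given that it does, label the first accepted entry $v$ with $a$ with probability $\xi_i(v,a)/\xi_i(v)$. The resulting point has distribution $\xi_i$. The lists are independent, and the claim follows. $\square$

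Fix $j$ and put $\tau:=4^{-j}/36$. Let $\mathcal A$ be the set of powers of $2$ in $[\sqrt\tau/2,1]$. A *row* is a pair $(\omega,\beta)$ with $\omega\in\Omega$ and $|\beta|\in\mathcal A$. There are $\exp(O(L))$ rows and $\exp(O(L))$ columns.

For an integer $T\ge1$, a *$T$-set* is a set of columns of the form
$$\Big\{c:\ \frac1T\sum_{i=1}^T\Big(\beta_i-\frac{\beta_i^2}2\Big)A(\omega_i,c)>\theta'\Big\},$$
where the $(\omega_i,\beta_i)$ are rows and $\theta'\in\mathbb R$. Once the rows are fixed, these sets are nested as $\theta'$ varies. Hence there are $\exp(O(LT))$ $T$-sets.

By Claim 4.9, the core $\mathcal C_j$ misses a fixed set $B$ with probability at most $\exp(-2^{1-r}t_j\|B\|)$. Take a union bound over all $j$, all $T\ge1$ and all $T$-sets. With probability at least $0.99$,
$$\text{every }T\text{-set }B\text{ containing no column of }\mathcal C_j\text{ has }\|B\|=O(LT/t_j).\tag{5}$$
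The constant in (5) does not depend on $C_2$. We assume (5), and the rest of the proof is deterministic.

Let $h$ be a spread field, with column distribution $\zeta$ as in the definition. Then $\zeta(B)\le\|B\|$ for every $B$.

**Claim 4.10.** *Take any distribution on rows, and define*
$$\phi(c):=\mathbb E[\beta A(\omega,c)],\qquad q(c):=\mathbb E[\beta^2A(\omega,c)].$$
*Let $\theta$ be the maximum of $\phi$ over the columns of $\mathcal C_j$. Then $\mathbb E_{c\sim\zeta}[\phi(c)-q(c)]\le\theta+\tau$.*

*Proof.* Fix $x\in(0,2]$. Draw $T$ independent rows from the distribution, and let $\widehat\phi(c)$ be the average of $(\beta-\beta^2/2)A(\omega,c)$ over them.

Each term lies in $[-3/2,1/2]$, has mean $\phi(c)-q(c)/2$, and has second moment at most $9q(c)/4$. By Lemma C.1, $\widehat\phi(c)$ differs from its mean by more than $(q(c)+x)/2$ with probability at most $2e^{-Tx/22}$. So for some $T=O(L/x)$ there is a choice of rows such that
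$$\phi(c)-q(c)-\frac x2\ \le\ \widehat\phi(c)\ \le\ \phi(c)+\frac x2\qquad\text{for all columns }c .$$

Consider the $T$-set $\{c:\widehat\phi(c)>\theta+x/2\}$. By the upper bound, it contains no column of $\mathcal C_j$. By the lower bound, it contains every $c$ with $\phi(c)-q(c)-\theta>x$. So (5) gives
$$\Pr_{c\sim\zeta}\big[\phi(c)-q(c)-\theta>x\big]=O\Big(\frac{L^2}{x\,t_j}\Big).$$

We always have $\phi-q-\theta\le2$. Integrating over $x$,
$$\mathbb E_{\zeta}[\phi-q-\theta]\le\frac\tau2+\int_{\tau/2}^2O\Big(\frac{L^2}{x\,t_j}\Big)dx=\frac\tau2+O\Big(\frac{L^3}{t_j}\Big)\le\tau .$$
The last step holds because $C_2$ is large. $\square$

Now consider the zero-sum game in which one player picks a row $(\omega,\beta)$, the other picks a column $c$ of $\mathcal C_j$, and the row player receives
$$(\beta-\beta^2)h(\omega)-\beta A(\omega,c).$$
Against a mixed strategy of the row player, the best column yields $\mathbb E_\zeta[\phi-q]-\theta$. This is at most $\tau$ by Claim 4.10.

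By the minimax theorem, there is a distribution $\zeta'$ on the columns of $\mathcal C_j$ whose field $h'$ satisfies $(\beta-\beta^2)h(\omega)-\beta h'(\omega)\le\tau$ for every row. Taking $\beta=\alpha$ and $\beta=-\alpha$ gives
$$|h'-h|\le\alpha h+\tau/\alpha\qquad\text{at every point, for all }\alpha\in\mathcal A .$$
By Claim A.3, $|\sqrt{h'}-\sqrt h|\le3\sqrt\tau=2^{-j}/2$.

Finally, draw $T_j$ independent columns from $\zeta'$, and let $p_j$ be the resulting guess. For a fixed point and a fixed $\alpha$, Lemma C.2 gives $|p_j-h'|\le\alpha h'+\tau/\alpha$, except with probability $2e^{-T_j\tau/3}$. Since $C_1$ is large, some outcome satisfies this for all points and all $\alpha\in\mathcal A$. Claim A.3 then gives $|\sqrt{p_j}-\sqrt{h'}|\le2^{-j}/2$. Adding the two bounds proves the lemma. $\square$

## 5 Conclusion

Prescribing part sizes can raise the number of sampled vertices from about $1/\varepsilon$ to about $1/\varepsilon^2$. We have shown that, for a fixed number of parts, the number of queries stays at $\widetilde O(1/\varepsilon^2)$, even with tolerance.

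Some questions remain. We treat $r$ as a constant, and our hidden constants grow at least exponentially with it. So Corollary 1.4 does not determine the dependence on $r$ that is also studied in [GNS26]. We have not tried to minimize the logarithmic factors, and we do not know whether the factor $k$ is necessary for graph properties. It would also be interesting to classify the individual sized properties that can be tested with substantially fewer than $1/\varepsilon^2$ queries.

## Appendix A: Remaining Proofs of Sections 2 and 4

**Claim A.1 (Rounding).** *We have*
$$\mathrm{opt}\le \frac{r!\,d_K(A)}{(\rho n)^r}\le\mathrm{opt}+r\sqrt{\frac{k}{\rho n}}.$$

*Proof.* For the first inequality, take the uniform distribution on the $\rho n$ points of an optimal labeling.

For the second, let $\xi\in X_\sigma$ attain $\mathrm{opt}$. Independently give each vertex $v$ the label $a$ with probability $\rho n\,\xi(v,a)$, and leave it unlabeled otherwise. The expected cost is $(\rho n)^r\mathrm{opt}/r!$. The number $n_a$ of vertices labeled $a$ has mean $\rho n\sigma_a$ and variance at most its mean. By Cauchy–Schwarz,
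$$\mathbb E\sum_a|n_a-\rho n\sigma_a|\le\sqrt{k\rho n}.$$

Erase surplus labels, which does not increase the cost. Then assign the missing labels to unlabeled vertices. This gives a labeling with profile $\sigma$. At most $\sum_a|n_a-\rho n\sigma_a|$ vertices receive a new label, and each adds at most $(\rho n)^{r-1}/(r-1)!$ to the cost. Taking expectations completes the proof. $\square$

**Claim A.2 (Duality).** *For $g:\Omega\to[0,1]$ and $v$ uniform in $V$,*
$$\mathrm{LP}_\sigma(g)=\max_{\lambda\in\mathbb R^k}\Big\{\lambda\cdot\sigma-\frac1\rho\,\mathbb E_v\,\psi_\lambda(g(v,\cdot))\Big\}.$$
*The maximum is attained at some $\lambda\in[0,1]^k$ with $\Pr_v[\psi_\lambda(g(v,\cdot))>0]\le\rho$.*

*Proof.* The primal is feasible, since $\xi(v,a)=\sigma_a/n$ lies in $X_\sigma$. The formula is linear programming duality, with $\lambda$ dual to the label constraints and $\psi_\lambda(g(v,\cdot))$ dual to the constraint at $v$.

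Take a maximizer $\lambda$. If $x:=\max_a\lambda_a-1$ is positive, subtract $x$ from every coordinate. Each value of $\psi_\lambda$ drops by exactly $x$, so the objective changes by $-x+x/\rho\ge0$. Next raise all negative coordinates to $0$. This leaves each value of $\psi_\lambda$ unchanged and does not decrease $\lambda\cdot\sigma$. We now have a maximizer in $[0,1]^k$.

Subtracting a sufficiently small $x>0$ from every coordinate changes the objective by $-x+(x/\rho)\Pr_v[\psi_\lambda(g(v,\cdot))>0]$. This cannot be positive, which gives the last assertion. $\square$

**Claim A.3.** *Let $h\in[0,1]$, $h'\ge0$ and $\tau\in(0,1]$. Suppose that $|h'-h|\le\alpha h+\tau/\alpha$ for every power of two $\alpha\in[\sqrt\tau/2,1]$. Then $|\sqrt{h'}-\sqrt h|\le3\sqrt\tau$.*

*Proof.* If $h\le\tau$, the choice $\alpha=1$ gives $h'\le3\tau$, and the bound follows. Otherwise choose $\alpha$ with $\alpha\le\sqrt{\tau/h}<2\alpha$. Then $|h'-h|\le3\sqrt{\tau h}$. Divide by $\sqrt{h'}+\sqrt h\ge\sqrt h$. $\square$

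## Appendix B: Reduction to an Instance of Polynomial Size

For $V'\subseteq V$, let $\mathrm{opt}(V')$ and $\mathrm{LP}^{V'}_\sigma$ refer to the instance induced on $V'$, with vertex capacity $1/(\rho|V'|)$. Only a crude sampling bound is needed here.

**Lemma B.1.** *Let $n>N=\lceil C_0k^2/(\rho\eta)^5\rceil$, and let $V'$ be a uniformly random $N$-subset of $V$. Then $|\mathrm{opt}(V')-\mathrm{opt}(V)|\le\eta$ with probability at least $0.99$.*

*Proof.* First consider a set $W$ with $|W|\le m^2$, where $m\ge N$, and a uniformly random $m$-subset $W'$ of it. Put $\delta:=m^{-1/5}$, and note that $k\le\sqrt m$.

By Lemma C.3 and a union bound over points, every field of the instance on $W$ is uniformly within $\delta$ of an average of $O(\delta^{-2}\ln m)$ columns. Every $\lambda\in[0,1]^k$ is within $\delta$, coordinatewise, of a grid with $(2/\delta)^k$ elements. The number of pairs consisting of such an average and a grid vector is
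$$\exp\big(O(\delta^{-2}\ln^2m+k\ln m)\big)=\exp\big(O(\sqrt m\ln m)\big).$$

For each pair, Lemma C.3 shows that the averages of $\psi_\lambda$ over $W$ and over $W'$ differ by more than $\delta$ with probability at most $2\exp(-2m^{3/5})$. So, except with probability $1/m$, the two averages of $\psi_\lambda(h(v,\cdot))$ differ by at most $5\delta$ for all fields $h$ and all $\lambda\in[0,1]^k$. Claim A.2 then gives
$$|\mathrm{LP}^W_\sigma(h)-\mathrm{LP}^{W'}_\sigma(h)|\le5\delta/\rho\qquad\text{for all }\sigma\text{ and all fields }h .$$

Let $\pi$ be an optimal fractional labeling of $W'$, with profile $\sigma$. Apply Lemma 4.7 with $\kappa=1$, taking $X$ to be the fractional labelings of $W$ with profile $\sigma$. This gives a field $h$ with
$$\mathrm{opt}(W)-\mathrm{opt}(W')\le r\big(\mathrm{LP}^W_\sigma(h)-\langle\pi,h\rangle\big)\le r\big(\mathrm{LP}^W_\sigma(h)-\mathrm{LP}^{W'}_\sigma(h)\big)\le5r\delta/\rho .$$
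Exchanging the roles of $W$ and $W'$ gives the reverse bound.

Now obtain $V'$ by successive uniform sampling, through nested sets of sizes $\min\{n,N^{2^i}\}$ for decreasing $i$. The total error is at most
$$\frac{5r}{\rho}\sum_{i\ge0}N^{-2^i/5}\le\frac{10r}{\rho}N^{-1/5}\le\eta .$$
The total failure probability is at most $\sum_{i\ge0}N^{-2^i}\le0.01$. $\square$

## Appendix C: Large Deviation Inequalities

Below, $\overline W$ is the average of $m$ identically distributed random variables with mean $\mu$.

**Lemma C.1 (Bernstein's inequality).** *Suppose the variables are independent, lie in an interval of length $b$, and have variance at most $v$. Then*
$$\Pr[|\overline W-\mu|>x]\le2\exp\Big(-\frac{mx^2}{2v+2bx/3}\Big).$$
*In particular, $|\overline W-\mu|\le\sqrt{2vD/m}+2bD/(3m)$ except with probability $2e^{-D}$.*

**Lemma C.2.** *Suppose the variables are independent and lie in $[0,b]$. For $\delta\in(0,1]$ and $x>0$,*
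$$\Pr[|\overline W-\mu|>\delta\mu+x]\le2\exp\Big(-\frac{m\delta x}{3b}\Big).$$

This follows from Lemma C.1, since the variance is at most $b\mu\le b(\delta\mu+x)/\delta$.

**Lemma C.3 (Hoeffding's inequality [Hoe63]).** *Suppose the variables lie in $[0,1]$ and are either independent or sampled without replacement from a finite population. Then $\Pr[|\overline W-\mu|>x]\le2e^{-2mx^2}$.*
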